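\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}

\begin{document}

\title{\bf\Large On a conjecture of McCuaig and Ota}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1994 McCuaig and Ota conjectured that for each $k$, every sufficiently large 3-connected graph has a connected set of $k$ vertices whose deletion leaves a 2-connected graph. We prove this for all $k$ when every non-separating induced cycle has length at most four, in which case $5k$ vertices suffice. For graphs with no induced cycle of length at least five we obtain the best possible bound $k+4$. The conjecture for general graphs is not settled here.
\end{abstract}

Many inductive arguments on 3-connected graphs start by contracting a subgraph without losing connectivity. A nonempty set $W$ of vertices in a 3-connected graph $G$ is {\it contractible} if $G[W]$ is connected and $G-W$ is 2-connected. In that case the graph $G/W$, obtained by contracting $W$ to one vertex, is again 3-connected. (Graphs are finite and simple, and a 2-connected graph has at least three vertices.) Tutte \cite{T61} showed that every 3-connected graph other than $K_4$ has a contractible set of order two. McCuaig and Ota \cite{MO} found a contractible set of order three in every 3-connected graph on at least nine vertices, and they proposed the following.

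\medskip

{\bf \noindent Conjecture.} (McCuaig and Ota \cite{MO})
For each positive integer $k$, every sufficiently large 3-connected graph has a contractible set of order $k$.

\medskip

The case $k=4$ is due to Kriesell \cite{K00} and the case $k=5$ to Vlasova \cite{V}. For general $k$, Kriesell \cite{K01} proved the statement without the requirement that the deleted set be connected. Karpov \cite{Ka} found a contractible set of order between $k$ and $2k-4$ whenever $k\geq 5$ and the graph has at least $2k+1$ vertices. Recently Tao \cite{Tao} proved the conjecture for cubic graphs, with a bound exponential in $k$. See \cite{OS,S} for further results on contractible sets.

A cycle $C$ in $G$ is {\it peripheral} if it is induced and $G-V(C)$ is connected. We do not obtain the full conjecture. We prove it for graphs with short peripheral cycles, with no restriction on the degrees and with a bound linear in $k$.

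\medskip

{\bf \noindent Theorem.}
Let $k$ be a positive integer and let $G$ be a 3-connected graph on $n$ vertices whose peripheral cycles all have length at most four. Then $G$ has a contractible set of order $k$, provided that
\begin{itemize}
\item[(i)] $n\geq 5k$, or
\item[(ii)] $n\geq k+4$ and $G$ has no induced even cycle of length at least six.
\end{itemize}

By (ii), a 3-connected graph with no induced cycle of length at least five has contractible sets of all orders $1,2,\ldots,n-4$. This covers, for instance, weakly chordal graphs and cocomparability graphs. The range cannot be extended, because a contractible set of order $n-3$ leaves a triangle and so does not exist in $K_{3,n-3}$. The condition on even cycles cannot be dropped, because the cube has no contractible set of order three.

The peripheral cycles of a 3-connected plane graph are its face boundaries, so (i) applies to all such graphs with faces of size at most four. This planar consequence may overlap with the work of Ortlieb and Schmidt \cite{OS}.

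The idea of the proof is to follow two contractible sets that differ in one vertex. In our graphs a contractible set can be enlarged by at most two vertices at a time, so such a pair cannot skip the order $k$ as long as both sets can be enlarged together. We determine exactly how this can fail. Two lemmas are needed, the first of which is a classical theorem of Tutte.

\medskip

{\bf \noindent Lemma 1.} (\cite{T63})
Every edge $xy$ of a 3-connected graph lies in two peripheral cycles whose only common vertices are $x$ and $y$.

\medskip

We identify a path with its vertex set when convenient, and we use two standard facts.
\begin{itemize}
\item[(A)] If $G[R]$ is 2-connected and $P$ is the interior of a path with distinct ends in $R$ and no other vertex in $R$, then $G[R\cup P]$ is 2-connected.
\item[(B)] Let $F$ be 2-connected, and let $P$ be a path of vertices of degree two in $F$, with neighbours $a\neq b$ outside $P$. If $a,b$ are adjacent, or lie in a common 2-connected subgraph of $F-P$, then $F-P$ is 2-connected or is $K_2$.
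\end{itemize}
For (B), observe that a cut-vertex of $F-P$ would have to separate $a$ from $b$.

A {\it thread} of a contractible set $W$ is a path $P$ in $G-W$ on at least two vertices, each of degree two in $G-W$, such that $W\cup P$ is contractible. It has two distinct neighbours in $G-W-P$, which we call its {\it anchors}. The next lemma is a form of the basic step in non-separating ear decompositions (see \cite{CM,S}, and also \cite{K00}). We include a proof.

\medskip

{\bf \noindent Lemma 2.}
Let $W$ be a contractible set in a 3-connected graph $G$. Let $R$ be a set disjoint from $W$ such that $G[R]$ is 2-connected, and suppose that $W$ has a neighbour outside $W\cup R$. Then $G-W-R$ contains either a thread of $W$ or a vertex $v$ such that $W\cup\{v\}$ is contractible.

\begin{proof}
We may take $R$ to be maximal subject to the hypotheses. Let $D=V(G)\setminus(W\cup R)$ and let $N\neq\emptyset$ be the set of neighbours of $W$ in $D$. An {\it ear} is a path with distinct ends in $R$ and with nonempty interior contained in $D$. Ears exist, since $G-W$ is 2-connected. By (A) and the maximality of $R$, every ear contains all of $N$. Let $E$ be a shortest ear, say from $a$ to $b$, and let $u_1,\ldots,u_t$ be the vertices of $N$ in their order along $E$.

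Suppose that $G[D\setminus N]$ has a component $K$. The neighbours of $K$ lie in $R\cup N$ and separate $K$ from $W$, so there are at least three of them. At most one is in $R$, as otherwise an ear through $K$ misses $N$. Let $u_i$ and $u_j$ be the first and last neighbours of $K$ in $N$, so that $i<j$. If $j\geq i+2$, follow $E$ from $a$ to $u_i$, pass through $K$ to $u_j$, and follow $E$ to $b$. This walk contains an ear missing $u_{i+1}$. If $j=i+1$, then $K$ has a neighbour $c\in R$, and by symmetry we may assume $c\neq b$. The walk from $c$ through $K$ to $u_j$ and then along $E$ to $b$ contains an ear missing $u_i$. Both cases are impossible. Hence $D=N$ is the interior of $E$, and $W\cup D$ is contractible.

If $t=1$ we are done. If $t\geq 2$, then any edge of $G-W$ that is incident with $D$ and is not on $E$ would give a shorter ear. So $D$ is a thread of $W$.
\end{proof}

{\noindent \bf Proof of Theorem.}
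Suppose that $G$ has no contractible set of order $k$. Every single vertex is contractible, so $k\geq 2$. Under either hypothesis we have $n\geq k+4\geq 6$.

\begin{claim}\label{c:thread}
Every thread of a contractible set in $G$ has exactly two vertices, and its anchors are adjacent.
\end{claim}

\begin{proof}
Let $P$ be a thread of $W$. Apply Lemma 1 to an edge of $P$ in the 3-connected graph $G/W$. One of the two cycles, say $C$, avoids the contracted vertex. Since $G[W]$ is connected, $C$ is also peripheral in $G$, and so it has at most four vertices. The vertices of $P$ have degree two in $G-W$, so $C$ contains all of $P$ and both anchors. The claim follows.
\end{proof}

The next claim describes a situation in which one vertex can be added freely to every member of a long chain of contractible sets.

\begin{claim}\label{c:chain}
Let $G[R]$ be 2-connected and let $s\notin R$. Let $G'$ be a 3-connected graph obtained from $G$ by deleting some edges at $s$, possibly none. Suppose that $s$ has exactly three neighbours in $G'$, two in $R$ and one, say $u$, outside $R$. If $D$ is the vertex set of the component of $G-R-s$ containing $u$, then $G$ has contractible sets of all orders $1,\ldots,|D|+1$.
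\end{claim}

\begin{proof}
The set $R\cup\{s\}$ induces a 2-connected subgraph of $G'$. Applying Lemma 2 repeatedly in $G'$ with this set, we obtain contractible sets
$$\{u\}=X_1\subset X_2\subset\cdots\subset X_r=D$$
of $G'$, where each $X_{i+1}\setminus X_i$ is a single vertex or a thread of $X_i$ in $G'$. Each $X_i$ is contractible in $G$ as well. The vertex $s$ has degree two in $G'-X_i$, with both neighbours in $R$. By (B), the graph $G-X_i-s=G'-X_i-s$ is 2-connected, so $X_i\cup\{s\}$ is also contractible in $G$.

No vertex of $X_{i+1}\setminus X_i$ is adjacent to $s$ in $G'$. Thus, if this set has more than one vertex, it is a thread of $X_i\cup\{s\}$ in $G$. By Claim \ref{c:thread} we have $|X_{i+1}|\leq |X_i|+2$ for all $i<r$. Therefore the numbers $|X_i|$ and $|X_i|+1$ cover $1,\ldots,|D|+1$.
\end{proof}

\begin{claim}\label{c:triangle}
No triangle of $G$ contains two vertices of degree three.
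\end{claim}

\begin{proof}
Suppose that $ss'v$ is a triangle in which $s$ and $s'$ have degree three, and let $u$ be the third neighbour of $s$. By Lemma 1, the edge $s'v$ lies in a peripheral cycle $C$ avoiding $s$. If $u\in V(C)$, then $s$ is the only vertex of the connected graph $G-V(C)$, which gives $n\leq 5$. So $u\notin V(C)$, and $s$ has degree one in $G-V(C)$. Hence $G-V(C)-s$ is connected, and it has at least $n-5$ vertices. Claim \ref{c:chain}, with $G'=G$ and $R=V(C)$, now gives contractible sets of all orders up to $n-4\geq k$, a contradiction.
\end{proof}

Call a set $X$ {\it extendable} if it is empty or contractible, and $X\cup\{v\}$ is contractible for some $v\notin X$. The empty set is extendable. From now on, let $W$ be a largest extendable set of order at most $k$. As the order $k$ does not occur, we have $|W|\leq k-2$. Consequently
\begin{align}\label{e:max}
\mbox{no extendable set has order $|W|+1$ or $|W|+2$.}
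\end{align}
Let $H=G-W$, and let $T\neq\emptyset$ be the set of all $v\in V(H)$ such that $W\cup\{v\}$ is contractible. The two disjoint threads in the following claim are as in Kriesell's analysis of non-extendable sets \cite{K00}.

\begin{claim}\label{c:two}
For each $v\in T$, the set $W\cup\{v\}$ has two disjoint threads with no edge between them. Each of them has a neighbour in $W$. In particular, $W\neq\emptyset$.
\end{claim}

\begin{proof}
Put $W'=W\cup\{v\}$. By \eqref{e:max}, $W'$ is not extendable. The 2-connected graph $H-v$ has at least $n-k+1\geq 5$ vertices. It is not a cycle, for that cycle would be peripheral in $G$. So it contains two vertices joined by three internally disjoint paths. Only these two vertices lie on all three cycles formed by the paths, while $W'$ has at least three neighbours. Hence one of these cycles misses a neighbour of $W'$, and Lemma 2 gives a thread $P$ of $W'$.

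By Claim \ref{c:thread}, $P$ and its anchors induce a four-cycle. Let $R$ be its vertex set. The graph $H-v-R$ is nonempty and has no neighbour in $P$. Since the two anchors do not separate $G$, it contains a neighbour of $W'$. So Lemma 2 gives a thread $Q$ of $W'$ disjoint from $R$, and there is no edge between $P$ and $Q$.

If one of these threads had no neighbour in $W$, both of its vertices would have degree three in $G$ and be adjacent to $v$. This contradicts Claim \ref{c:triangle}.
\end{proof}

\begin{claim}\label{c:local}
Each $v\in T$ has exactly two neighbours in $H$. Each of these has degree three in $H$ and has exactly two neighbours in $T$. Moreover, they have the same third neighbour in $H$.
\end{claim}

\begin{proof}
Let $P$ and $Q$ be the threads from Claim \ref{c:two}. If $v$ has two neighbours in the 2-connected graph $H-v-P$, then $H-P$ is 2-connected by (A). As $P$ has a neighbour in $W$, the set $W\cup P$ is then contractible, and it can be extended by $v$. This contradicts \eqref{e:max}. So $v$ has at most one neighbour in $H$ outside $P$, and likewise at most one outside $Q$. Since $H$ is 2-connected, $v$ has exactly two neighbours in $H$, one in $P$ and one in $Q$. This shows that all vertices of $T$ have degree two in $H$.

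Write $P=pp'$ and $Q=qq'$, where $p$ and $q$ are the neighbours of $v$. Name the anchors so that $app'b$ and $cqq'd$ are paths. The vertex $p'$ has degree two in $H$, so it has a neighbour in $W$. The graph $H-p'$ arises from $H-v-P$ by adding the path $apvq$, so it is 2-connected. Thus $p'\in T$, and by symmetry $q'\in T$.

The anchors $c,d$ are adjacent, so by (B) the graph $H-v-P-Q$ is 2-connected or is $K_2$. If $a\neq c$, adding the path $apvqc$ to it shows in either case that $H-p'-q'$ is 2-connected. Then $W\cup\{p'\}$ can be extended by $q'$, contrary to \eqref{e:max}. Hence $a=c$, and the neighbourhoods of $p$ and $q$ in $H$ are $\{v,p',a\}$ and $\{v,q',a\}$. Finally $a\notin T$, because $a$ has the three neighbours $p,q,b$ in $H$.
\end{proof}

We can now describe $H$ completely. By Claim \ref{c:local}, the edges of $H$ incident with $T$ form a 2-regular graph whose cycles alternate between $T$ and $V(H)\setminus T$. Let
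$$C=s_1t_1s_2t_2\ldots s_mt_ms_1$$
be one of these cycles, where $t_1,\ldots,t_m\in T$. For each $i$, the two neighbours of $t_i$ have the same third neighbour. So one vertex $a\notin V(C)$ is adjacent to every $s_i$, and no further edge of $H$ meets $C$. Since $a$ is not a cut-vertex of $H$, we get $V(H)=V(C)\cup\{a\}$. Therefore
\begin{align}\label{e:m}
2m=n-|W|-1\geq n-k+1\geq 5.
\end{align}
Thus $C$ is an induced even cycle of length at least six, which proves the theorem under (ii).

Assume now that $n\geq 5k$, so that $m>2k$ by \eqref{e:m}. We will apply Claim \ref{c:chain} at one of the vertices $s_i$. Recall that $G[W]$ is connected and that every $t_i$ has a neighbour in $W$. The vertices of $W$ with at most two neighbours on $C$ are adjacent to at most $2|W|<m$ of the $s_i$ in total. So we may label $C$ so that every neighbour of $s_3$ in $W$ has at least three neighbours on $C$. Let $G'$ be obtained from $G$ by deleting all edges between $s_3$ and $W$.

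We check that $G'$ is 3-connected. Let $Z$ be a set of two vertices. If $s_3\in Z$, then $G'-Z=G-Z$ is connected, so assume $s_3\notin Z$. The graph $H-Z$ is connected unless $Z$ consists of the two neighbours of some $t_i$ in $H$. In that case only $t_i$ is cut off, and $t_i$ is joined through $W$ to another $t_j$. So $H-Z$ lies in a single component $K$ of $G'-Z$, and $K$ contains $s_3$.

Consider a vertex $w\in W\setminus Z$ adjacent to $s_3$ in $G$. It has two neighbours on $C$ other than $s_3$. If one of them is outside $Z$, then $w$ is in $K$. Otherwise $Z\subseteq V(C)$, and $w$ is joined through $W$ to some $t_j\notin Z$, so again $w$ is in $K$. Thus every deleted edge avoiding $Z$ has both ends in $K$. As $G-Z$ is connected, so is $G'-Z$.

Finally, let $R$ consist of $a,s_1,t_1,s_2,t_2$ and the interior of a path from $t_2$ to $t_1$ through $W$. The graph $G[R]$ is spanned by the four-cycle $as_1t_1s_2$ together with a path from $s_2$ through $t_2$ to $t_1$, so it is 2-connected. The neighbours of $s_3$ in $G'$ are $a,t_2\in R$ and $t_3\notin R$. The component of $G-R-s_3$ containing $t_3$ includes the $2m-5$ vertices of the path $t_3s_4t_4\ldots s_mt_m$. By Claim \ref{c:chain}, $G$ has contractible sets of all orders up to $2m-4\geq k$. This contradiction proves the theorem under (i). \qed

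\medskip

The constant $5$ in (i) is unlikely to be optimal, and we do not know whether $n\geq k+6$ already suffices there. No bound of the form $k+O(1)$ holds for all 3-connected graphs. Indeed, for odd $k\geq 3$, consider a connected set of $k$ vertices in the prism on $2k+2$ vertices. If it contains a rung, a 2-connected remainder would be a ladder and hence have even order, whereas $k+2$ is odd. If it contains no rung, it lies in one of the two rim cycles and leaves a vertex of degree one.

Our argument stops at peripheral cycles of length five. There a thread may have three vertices, and two sets of consecutive orders can both skip the order $k$. It would be interesting to prove the conjecture for all graphs whose peripheral cycles have bounded length.

\begin{thebibliography}{99}

\bibitem{CM}
J. Cheriyan and S. N. Maheshwari, Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs, \emph{J. Algorithms} \textbf{9} (1988), 507--537.

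\bibitem{Ka}
D. V. Karpov, Large contractible subgraphs of a 3-connected graph, \emph{Discuss. Math. Graph Theory} \textbf{41} (2021), 83--101.

\bibitem{K00}
M. Kriesell, Contractible subgraphs in 3-connected graphs, \emph{J. Combin. Theory Ser. B} \textbf{80} (2000), 32--48.

\bibitem{K01}
M. Kriesell, Almost all 3-connected graphs contain a contractible set of $k$ vertices, \emph{J. Combin. Theory Ser. B} \textbf{83} (2001), 305--319.

\bibitem{MO}
W. McCuaig and K. Ota, Contractible triples in 3-connected graphs, \emph{J. Combin. Theory Ser. B} \textbf{60} (1994), 308--314.

\bibitem{OS}
C. Ortlieb and J. M. Schmidt, Contractible sets in 3-connected planar graphs via Schnyder woods, \emph{Discuss. Math. Graph Theory} \textbf{46} (2026), 633--654.

\bibitem{S}
J. M. Schmidt, Mondshein sequences (a.k.a. $(2,1)$-orders), \emph{SIAM J. Comput.} \textbf{45} (2016), 1985--2003.

\bibitem{Tao}
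R. Tao, The McCuaig--Ota conjecture for cubic graphs, arXiv:2612.32903.

\bibitem{T61}
W. T. Tutte, A theory of 3-connected graphs, \emph{Proc. K. Ned. Akad. Wet. Ser. A} \textbf{64} (1961), 441--455.

\bibitem{T63}
W. T. Tutte, How to draw a graph, \emph{Proc. London Math. Soc.} (3) \textbf{13} (1963), 743--767.

\bibitem{V}
N. Yu. Vlasova, Every 3-connected graph with at least 13 vertices has a contractible set with 5 vertices, \emph{J. Math. Sci.} \textbf{297} (2026), 337--395.

\end{thebibliography}
\end{document}
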